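\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\P{{\mathbb P}}
\def\gen{\operatorname{gen}}
\def\tame{\operatorname{tame}}
\def\Aut{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of Osserman's existence criterion for branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Osserman's criterion for a genus-$0$ factorization
into cycles to be the monodromy of a tame cover in characteristic $p$, when
there are three cycles or all cycles have length less than $p$. The proof uses
no degeneration of curves, no limit linear series and no connections. It
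includes a direct combinatorial proof of the theorem of Liu and Osserman that
factorizations with given cycle lengths form one pure braid orbit.
\end{abstract}
\maketitle

\section{Introduction}

By the Riemann existence theorem, any transitive tuple of permutations with
trivial product is the monodromy of a cover of the complex projective line.
This fails for tame covers in characteristic $p$, even with generic branch
points, once $p$ divides the order of the monodromy group. Osserman \cite{os}
determined exactly when it fails for genus-$0$ covers having one ramified point
over each branch point, provided that there are three branch points or that all
ramification indices are less than $p$.

His proof rests on three substantial earlier results. The first is a count of
maps with general ramification points, obtained from limit linear series and an
analysis of inseparable limits \cite[Thms.\ 1.4 and 6.1]{os-rat}. The second is
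a finiteness theorem deduced from Mochizuki's theory of indigenous bundles
\cite[Thm.\ 5.3]{os-moch}. The third is the braid orbit theorem of Liu and
Osserman \cite{l-o}, proved by another degeneration and a classification of all
factorizations into four cycles. Later work on these covers has treated
Hurwitz numbers and existence in further cases \cite{b-o,b-z}, and the
relation with dormant opers \cite{wa}. We know of no earlier proof that avoids
the three results just listed, and the purpose of this paper is to give one.

We first recall the terminology needed for the statement. We work over an
algebraically closed field $k$ of characteristic $p>0$. Permutations act on the
right, and the identity counts as a cycle of length $1$. We assume $r\geq 3$,
since with fewer marked points only the covers $x\mapsto x^d$ arise.

\begin{defn}
A {\bf Hurwitz factorization} of type $(d;e_1,\dots,e_r)$ is a tuple
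$(\sigma_1,\dots,\sigma_r)$ of cycles in $S_d$, of lengths $e_1,\dots,e_r$,
which generate a transitive group and satisfy $\sigma_1\cdots\sigma_r=1$. It
has {\bf genus $0$} if $\sum_i(e_i-1)=2d-2$.
\end{defn}

\begin{defn}
Let $X$ be a smooth curve of genus $0$ with marked points $Q_1,\dots,Q_r$, and
let $\pi_1^{\tame}(X)$ be the tame fundamental group of their complement. A
{\bf local generating system} is a tuple $(\gamma_1,\dots,\gamma_r)$ of
topological generators of this group, with $\gamma_1\cdots\gamma_r=1$, such that
$\gamma_i$ generates an inertia group at $Q_i$.
\end{defn}

The braid group acts on $r$-tuples in any group, each standard generator
replacing an adjacent pair $(\sigma,\tau)$ by $(\tau,\tau^{-1}\sigma\tau)$. Pure
braids preserve local generating systems, and Hurwitz factorizations of a given
type.

Besides the Riemann--Hurwitz formula and basic dimension theory, we use only
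the following fact, which the statement of the main theorem already
presupposes.

\begin{thm}[{\cite[Exp.\ XIII, Cor.\ 2.12]{sga}}]\label{sga}
Local generating systems exist. In particular, up to isomorphism $\P^1$ has only
finitely many tame covers of given degree which are unramified outside a given
finite set.
\end{thm}

The notion of a $p$-admissible factorization is recalled in Definition
\ref{admiss} below. The theorem we prove is the following.

\begin{thm}[{Osserman \cite[Thm.\ 1.4]{os}}]\label{main}
Let $(\sigma_1,\dots,\sigma_r)$ be a genus-$0$ Hurwitz factorization of type
$(d;e_1,\dots,e_r)$, with all $e_i$ prime to $p$. Assume that $r=3$, or that
all $e_i$ are less than $p$. Let $X^{\gen}$ be the geometric generic curve of
genus $0$ with marked points $Q_1,\dots,Q_r$, and let
$(\gamma_1,\dots,\gamma_r)$ be a local generating system for
$\pi_1^{\tame}(X^{\gen})$. The following are equivalent:
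\begin{itemize}
\item[a)] $(\sigma_1,\dots,\sigma_r)$ is $p$-admissible;
\item[b)] some map $\P^1\to\P^1$ of degree $d$ has ramification indices
$e_1,\dots,e_r$ at distinct points $P_1,\dots,P_r$;
\item[c)] some cover $\P^1\to X^{\gen}$ of degree $d$, branched only over the
$Q_i$, has monodromy $(\sigma_1,\dots,\sigma_r)$ around some local generating
system;
\item[d)] the same holds around some pure braid transform of
$(\gamma_1,\dots,\gamma_r)$.
\end{itemize}
When $r=3$, one may use $(\gamma_1,\gamma_2,\gamma_3)$ itself in d).
\end{thm}

Along the way we obtain a closed form of the criterion.

\begin{prop}\label{closed}
When all $e_i$ are less than $p$, the conditions of Theorem \ref{main} hold if
and only if, for every $s\geq0$, any $2s+1$ of the $e_i$ have sum at most
$d+sp$.
\end{prop}

The simplification comes from two observations. The first concerns the case
$e_i<p$. Osserman noticed that dividing a map by $x^p$ replaces two indices
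$e_i,e_j$ by $p-e_i,p-e_j$ \cite[Lem.\ 5.2]{os-rat}. We show that this
operation produces every obstruction from the trivial one, $e_i\leq d$.
Combined with the splitting of one ramification point into two, which requires
only a dimension count, it also produces maps of every permitted type. We never
take the limit of a family of maps, so there are no inseparable limits to
control and no need for the finiteness theorem.

The second observation is that pure braids can make all the cycles of a Hurwitz
factorization move one common letter. In genus $0$ the factorization is then
simply a word of brackets, and one explicit move brings such words to a normal
form. This replaces both parts of the proof in \cite{l-o}.

In \S\ref{s-three} we treat three points, by a self-contained version of
Osserman's argument. The two operations on maps are given in \S\ref{s-ops} and
applied in \S\ref{s-small}. In \S\ref{s-group} we prove the braid orbit theorem
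and Theorem \ref{main}, and \S\ref{s-ex} contains two examples.

\section{Numerical results: three ramification points}\label{s-three}

In this section $e_1,e_2,e_3\leq d$ are positive integers prime to $p$ with sum
$2d+1$. Thus $e_i+e_j>d$ for $i\neq j$.

\begin{defn}\label{num-three}
The triple $(e_1,e_2,e_3)$ is {\bf numerically $p$-admissible} if
$$\sum_i|e_i-qu_i|\geq q$$
for every power $q$ of $p$ with $1<q\leq d$, and all positive integers
$u_1,u_2,u_3$ with odd sum.
\end{defn}

This is \cite[Def.\ 2.2]{os} in different notation. Indeed, the inequality can
fail only if each $u_i$ is $e_i/q$ rounded up or down. The set $S$ in that
definition records where one rounds down, and the requirement that $e_i>q$ on
$S$ says that the $u_i$ are positive.

\begin{thm}\label{three}
Let $P_1,P_2,P_3\in\P^1$ be distinct. A map $\P^1\to\P^1$ of degree $d$ with
ramification index $e_i$ at each $P_i$ exists if and only if $(e_1,e_2,e_3)$ is
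numerically $p$-admissible.
\end{thm}

\begin{proof}
Let $L_i$ be a linear form vanishing at $P_i$. By a \emph{relation} of degree
$n$ for $u=(u_1,u_2,u_3)$ we mean a nonzero triple of binary forms
$F_1,F_2,F_3$ of degree $n$ with $F_1+F_2+F_3=0$ and $L_i^{u_i}\mid F_i$. If
$\sum_i u_i=2n+1$, such a relation exists, since there are $n+1$ linear
equations in at least $\sum_i(n+1-u_i)=n+2$ unknowns.

Write $t^+=\max(t,0)=(t+|t|)/2$. Since $\sum_ie_i=2d+1$, for any integers
$q,n,u_i$ we have
\begin{equation}\label{degree}
qn+\sum_i(e_i-qu_i)^+\leq d
\iff
q\Big(2n+1-\sum_iu_i\Big)+\sum_i|e_i-qu_i|<q.
\end{equation}

Suppose that $e=(e_1,e_2,e_3)$ is numerically $p$-admissible. Choose a relation
$(F_i)$ of degree $d$ for $e$, and let $D$ be the greatest common divisor of the
$F_i$. Then $\deg D<d$, for otherwise two of the $F_i$ would be nonzero scalar
multiples of $D$, contradicting $e_i+e_j>d$. We can therefore write
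$F_i=DH_i^q$, where $q\geq1$ is a power of $p$, the $H_i$ are coprime forms of
degree $n\geq1$ with sum zero, and $h=H_1/H_2$ is separable.

Let $u_i\geq1$ be the ramification index of $h$ at $P_i$. The form $H_i$
vanishes at $P_i$ to order $0$ or $u_i$, so $D$ vanishes there to order at least
$(e_i-qu_i)^+$. Hence the left side of \eqref{degree} holds. Riemann--Hurwitz
gives $\sum_iu_i\leq2n+1$, so $\sum_i|e_i-qu_i|<q$ and $\sum_iu_i=2n+1$. As
$q\leq d$, admissibility forces $q=1$. Then $u=e$ and $n=d$, so $h$ is the
required map.

Conversely, suppose that the map $f$ exists. The points $f(P_i)$ are distinct
because $e_i+e_j>d$, so we may take them to be $0,\infty,-1$. Then $f=F_1/F_2$
for a relation $(F_i)$ of degree $d$ for $e$. Suppose that $q$ and $u$ violate
Definition \ref{num-three}, with $\sum_iu_i=2n+1$. Choose a relation $(H_i)$ of
degree $n$ for $u$. Then
$$G_i=H_i^q\prod_jL_j^{(e_j-qu_j)^+}$$
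is a relation for $e$, of degree at most $d$ by \eqref{degree}. The form
$$F_1G_2-F_2G_1=F_2G_3-F_3G_2$$
has degree at most $2d$ and is divisible by $\prod_iL_i^{e_i}$, so it vanishes.
Hence $f=(H_1/H_2)^q$, which is impossible since $e_1$ is prime to $p$.
\end{proof}

\begin{rem}
The comparison of separable and inseparable solutions is the idea of
\cite[Thm.\ 4.2]{os-rat} and \cite[Thm.\ 2.4]{os}. Relations and the distance
$\sum_i|e_i-qu_i|$ are the language of Han's theorem on syzygy gaps, and the
argument is also close to Monsky's proof of that theorem \cite{mo}.
\end{rem}

\section{Two operations on branched covers}\label{s-ops}

A separable map $f:\P^1\to\P^1$ of degree $d$ has a ramification divisor $R_f$
of degree $2d-2$. At a point of index $e$, its multiplicity is $e-1$ if
$p\nmid e$, and at least $e$ otherwise. So if all multiplicities of $R_f$ are
less than $p$, then $f$ is tame and $R_f$ determines its ramification indices.

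From now on we write
$$a_i=e_i-1,\qquad \ell=p-2.$$
We call a tuple $(a_1,\dots,a_r)$ with $0\leq a_i\leq\ell$ {\bf realizable} if
$R_f=\sum_ia_iP_i$ for some separable $f$ and distinct points $P_i$. This is
condition b) of Theorem \ref{main}.

The following proposition splits ramification points and makes the branch
points generic at the same time.

\begin{prop}\label{split}
Suppose that $f$ is separable, that all multiplicities of $R_f$ are less than
$p$, and that $R_f=\sum_{i=1}^ra_iP_i$, where the $P_i$ need not be distinct.
Let $Q_1,\dots,Q_r$ be general points of $\P^1$, or the marked points of
$X^{\gen}$. Then there are a separable map $g$ and points $P_i'$ with
$g(P_i')=Q_i$ and $R_g=\sum_ia_iP_i'$. In particular the $P_i'$ are distinct.
\end{prop}

\begin{proof}
Let $d=\deg f$. The separable maps $g=F/G$ of degree $d$ form an open subset of
$\P^{2d+1}$. On it, $g\mapsto R_g$ is a morphism to the space $\P^{2d-2}$ of
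effective divisors of degree $2d-2$, given by the Wronskian $F'G-FG'$. Let $U$
be the open subset where all multiplicities of $R_g$ are less than $p$, and put
$$Y=\Big\{(g,P_1',\dots,P_r')\in U\times(\P^1)^r:\ R_g=\sum_ia_iP_i'\Big\}.$$
By hypothesis $Y$ is nonempty. It is locally defined by $2d-2$ equations, so
$\dim Y\geq r+3$.

Consider the morphism $Y\to(\P^1)^r$ with coordinates $g(P_i')$. The maps $g$
in a given fiber are tame and unramified outside a fixed finite set. By Theorem
\ref{sga}, the fiber is a finite union of orbits of $\Aut(\P^1)$ acting on the
source, so it has dimension at most $3$. The morphism is therefore dominant,
which gives the assertion for general $Q_i$. The induced rational map to
$\mathcal M_{0,r}$ is then dominant too, and a point of its geometric generic
fiber gives the assertion for $X^{\gen}$.
\end{proof}

A {\bf flip} of a tuple replaces two entries $a_i,a_j$, with $i\neq j$, by
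$\ell-a_i,\ell-a_j$.

\begin{lem}[{cf.\ \cite[Lem.\ 5.2]{os-rat}}]\label{flip}
Flips preserve realizability.
\end{lem}

\begin{proof}
Let $R_f=\sum_ia_iP_i$ with the $P_i$ distinct; we flip $a_1$ and $a_2$. By
Proposition \ref{split} we may assume $f(P_1)\neq f(P_2)$. Choose coordinates
with $P_1=f(P_1)=0$ and $P_2=f(P_2)=\infty$, and put $g=f/x^p$. Then $g$ has a
pole of order $p-e_1$ at $0$ and a zero of order $p-e_2$ at $\infty$.
Elsewhere, $g$ has the same polar divisor as $f$, and $dg=x^{-p}df$ has the same
divisor as $df$. Hence $g$ is separable and
\[R_g=(\ell-a_1)P_1+(\ell-a_2)P_2+\sum_{i>2}a_iP_i.\qedhere\]
\end{proof}

\begin{rem}
For distinct $P_i$, the dimension count in Proposition \ref{split} is Osserman's;
see \cite[Thm.\ 3.3]{os-rat} and \cite[Cor.\ 3.2]{os-def}. What we add is that it
still applies when the $P_i$ coincide, provided one prescribes the divisor
$R_g$ rather than the individual indices.
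\end{rem}

\section{Numerical results: indices less than $p$}\label{s-small}

We compare realizability with two numerical conditions on a tuple
$A=(a_1,\dots,a_r)$ of nonnegative integers.

\begin{defn}\label{chain}
A {\bf chain} for $A$ is a sequence of nonnegative integers $b_0,\dots,b_r$,
with $b_0=b_r=0$, such that each triple $(b_{m-1},a_m,b_m)$ has even sum and
satisfies the triangle inequalities. It is {\bf $p$-bounded} if each of these
sums is at most $2\ell$.
\end{defn}

A chain has $b_1=a_1$ and $b_{r-1}=a_r$, and a $p$-bounded chain has all
$b_m\leq\ell$. The existence of a $p$-bounded chain is the numerical
$p$-admissibility of \cite[Def.\ 4.1]{os}, with $e_m'=b_m+1$.

\begin{defn}
Suppose that $a_i\leq\ell$ for all $i$. For a set $S$ of indices put
$$N_S(A)=\sum_{i\in S}(\ell-a_i)+\sum_{i\notin S}a_i.$$
We say that $A$ is {\bf balanced} if it has even sum and $N_S(A)\geq\ell$
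whenever $|S|$ is odd.
\end{defn}

Flipping $a_i$ and $a_j$ interchanges $N_S$ and $N_{S\triangle\{i,j\}}$, so flips
preserve balanced tuples.

\begin{thm}\label{small}
Let $r\geq3$ and $0\leq a_i\leq\ell$. The following are equivalent:
\begin{itemize}
\item[a)] $A$ is realizable;
\item[b)] $A$ is balanced;
\item[c)] $A$ has a $p$-bounded chain.
\end{itemize}
\end{thm}

\begin{proof}
Each condition forces $A$ to have even sum, so we assume this throughout. A
triple is then balanced exactly when it satisfies the triangle inequalities (the
cases $|S|=1$) and has sum at most $2\ell$ (the case $|S|=3$).

\emph{a) implies b).} Let $|S|$ be odd and $j\in S$. Flip the entries indexed by
$S\smallsetminus\{j\}$ in pairs. The resulting tuple $(a_i')$ is realizable by
Lemma \ref{flip}. A ramification index cannot exceed the degree, so
$a_j\leq\sum_{i\neq j}a_i'$. This is the inequality $N_S(A)\geq\ell$.

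\emph{b) implies a).} We use induction on $r$. If $r=3$, define $d$ by
$\sum_ia_i=2d-2$. Then $e_i\leq d<p$, so Definition \ref{num-three} is vacuous
and Theorem \ref{three} applies.

Let $r\geq4$. Flipping a pair with $a_i+a_j>\ell$ lowers the sum of $A$. After
flipping and reordering, we may therefore assume
$$a_1\leq\dots\leq a_r,\qquad a_i+a_j\leq\ell\quad\text{for all }i\neq j.$$
We claim that $A'=(a_1+a_2,a_3,\dots,a_r)$ is balanced. The conditions with
$|S|=1$ say that no entry exceeds half the sum. This holds for $a_3,\dots,a_r$
because $A$ is balanced, and for the first entry because $a_1+a_2\leq a_3+a_4$.
If $|S|\geq3$, then $S$ selects two entries $a_i,a_j$ with $i,j\geq3$, and
removing them from $S$ changes $N_S(A')$ by $2(a_i+a_j-\ell)\leq0$. So these
conditions follow from those with $|S|=1$, proving the claim. By induction $A'$
is realizable. Proposition \ref{split}, applied with $P_1=P_2$, shows that $A$
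is realizable.

\emph{b) is equivalent to c).} The case $r=3$ was noted above. For $r\geq4$, put
$B=(a_1,\dots,a_{r-2})$ and $C=(a_{r-1},a_r)$. Cutting a chain at $b=b_{r-2}$
shows that $A$ has a $p$-bounded chain if and only if $(B,b)$ and $(C,b)$ both
have one for some $0\leq b\leq\ell$. By induction, it suffices to prove the same
statement for the property of being balanced.

For $T=B,C$, put
$$\lambda(T)=\ell-\min_{|S|\text{ odd}}N_S(T),\qquad
\mu(T)=\min_{|S|\text{ even}}N_S(T).$$
These four numbers and the sums of $B$ and $C$ all have the same parity. Also
$\lambda(T)\leq\mu(T)$, since $N_S(T)+N_{S'}(T)\geq\ell$ for $S\neq S'$. By
definition, $(T,b)$ is balanced if and only if $b$ has this parity and lies in
$[\lambda(T),\mu(T)]$. Likewise, $A$ is balanced if and only if
$\lambda(B)\leq\mu(C)$ and $\lambda(C)\leq\mu(B)$, that is, if and only if the two
intervals meet. When they meet, $b=\min(\mu(B),\mu(C))$ is a common point of the
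correct parity, and
\[0\leq b\leq\mu(C)=\min(a_{r-1}+a_r,\ 2\ell-a_{r-1}-a_r)\leq\ell.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
If $|S|=2s+1$, then $N_S(A)-\ell=2(d+sp-\sum_{i\in S}e_i)$. So the stated
inequalities say that $A$ is balanced, which by Theorem \ref{small} is condition
b) of Theorem \ref{main}.
\end{proof}

\begin{rem}
The inequalities $N_S\geq\ell$ are familiar from rank-two parabolic bundles on
$\P^1$; see Biswas \cite{bi}. The equivalence of b) and c) in Theorem
\ref{small} is a known property of the $\mathfrak{sl}_2$ fusion rules of level
$\ell$, proved here for completeness. Flips are used to make the indices small in
\cite[Cor.\ 5.3]{os-rat}, and to construct four-point covers in \cite{b-z}.
\end{rem}

\section{Group-theoretic results}\label{s-group}

We can now recall the definition used in Theorem \ref{main}.

\begin{defn}[{\cite[Def.\ 5.2]{os}}]\label{admiss}
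Consider a genus-$0$ Hurwitz factorization with all $e_i$ prime to $p$. If $r=3$,
it is {\bf $p$-admissible} when $(e_1,e_2,e_3)$ is numerically $p$-admissible. If
all $e_i<p$, it is {\bf $p$-admissible} when it has a pure braid transform
$(\sigma_1',\dots,\sigma_r')$ such that:
\begin{itemize}
\item[(i)] every partial product $\pi_m=\sigma_1'\cdots\sigma_m'$ is a cycle;
\item[(ii)] for $1<m<r$, the lengths of $\pi_{m-1},\sigma_m',\pi_m$ have sum less
than $2p$.
\end{itemize}
\end{defn}

We will show that each version is equivalent to b) of Theorem \ref{main}, so the
two agree when both apply. The remaining ingredient is the following theorem, in
which $p$ plays no role. By \emph{relabeling} we mean simultaneous conjugation
in $S_d$.

\begin{thm}[Liu--Osserman \cite{l-o}]\label{orbit}
Up to relabeling, any two genus-$0$ Hurwitz factorizations of the same type are
related by a pure braid. If $r=3$, relabeling alone suffices.
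\end{thm}

We prove this through four lemmas. Let $S_d$ act on the letters $0,\dots,d-1$.
Call a factorization {\bf rooted} if each of its nontrivial factors moves $0$. To
{\bf twist} a block $\sigma_i,\dots,\sigma_j$ of consecutive factors is to
conjugate them all by the same power of their product. This is the action of a
pure braid, namely a power of the full twist on the strands $i,\dots,j$.

The first lemma is a variant of \cite[Lem.\ 4.4]{l-o}.

\begin{lem}\label{pair}
Let $\sigma,\tau$ be cycles whose supports meet, and suppose that one of them
moves $0$. After a suitable twist of $(\sigma,\tau)$, both move $0$.
\end{lem}

\begin{proof}
It suffices to find a letter moved by both cycles in the orbit $O$ of $0$ under
$\sigma\tau$. Suppose there is none. If $\tau$ moves some $y\in O$, then $\sigma$
fixes $y$, so $y\tau=y\sigma\tau\in O$. Repeating, we find that $O$ contains the
support of $\tau$. If instead $\tau$ fixes $O$ pointwise, then $O$ is an orbit of
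$\sigma$, and $\sigma$ moves $0$, so $O$ is the support of $\sigma$. In both cases
$O$ contains a letter moved by both cycles, a contradiction.
\end{proof}

\begin{lem}\label{root}
Every Hurwitz factorization has a rooted pure braid transform.
\end{lem}

\begin{proof}
We may assume $d>1$. Among all braid transforms, pure or not, choose one with as
many factors moving $0$ as possible. If exactly one of two adjacent factors moves
$0$, then their supports are disjoint, by maximality and Lemma \ref{pair}. A braid
generator then simply interchanges them, and the new tuple is again maximal.

By such interchanges we can carry all the factors moving $0$ to the left end, and
then to the right end. Each of them passes every factor fixing $0$, so is disjoint
from it. The union of the supports of the factors moving $0$ is thus stable under
all the factors. By transitivity it contains every letter, so the factors fixing
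$0$ are trivial and the tuple is rooted.

It remains to make the braid pure. A generator applied to a rooted tuple replaces
some $(\sigma,\tau)$ by $(\tau,\tau^{-1}\sigma\tau)$. If $\sigma$ or $\tau$ is
trivial, the result is rooted. Otherwise both new factors move the letter $0\tau$,
and by Lemma \ref{pair} a twist makes the result rooted. We can therefore undo the
permutation of the strands while keeping the tuple rooted.
\end{proof}

For a word $w=x_1\cdots x_n$ in the nonzero letters, write
$$[w]=(0\ x_1)(0\ x_2)\cdots(0\ x_n).$$
If the $x_i$ are distinct, this is the cycle $(0\ x_1\ \dots\ x_n)$. The factors of
a rooted factorization are thus $\sigma_i=[w_i]$, for unique words $w_i$
consisting of $a_i$ distinct letters.

\begin{lem}\label{words}
In a rooted genus-$0$ Hurwitz factorization, each partial product
$\sigma_1\cdots\sigma_m$ is a cycle. Denote its length by $b_m+1$. Then
$(b_0,\dots,b_r)$ is a chain for $(a_1,\dots,a_r)$, and it determines the
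factorization up to relabeling. Every chain arises in this way.
\end{lem}

\begin{proof}
The word $w=w_1\cdots w_r$ has length $2d-2$, and $[w]=1$. Each nonzero letter
occurs in $w$ by transitivity. It cannot occur just once, since $[w]=1$. Hence
each occurs exactly twice.

Choose a shortest segment of $w$ of the form $xvx$, with $x$ a letter. The letters
of $v$ are distinct. If $v$ were nonempty, then $[xvx]=(0\ x)[v](0\ x)$ would move
$x$. But all the other transpositions of $[w]$ fix $x$, so this contradicts
$[w]=1$. Thus $v$ is empty, and we can delete $xx$ and repeat the argument.

Read the first occurrence of each letter as an opening bracket and the second as a
closing bracket. We have shown that $w$ is correctly bracketed, with equal letters
as matching brackets. Canceling matched pairs gives $\sigma_1\cdots\sigma_m=[s_m]$,
where $s_m$ lists the brackets still open at the end of $w_m$. This is a cycle, and
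$b_m$ is the length of $s_m$.

As $w_m$ contains no matched pair, it consists of closing brackets followed by
opening brackets. Their numbers must be
\begin{equation}\label{numbers}
\tfrac12(a_m+b_{m-1}-b_m)\quad\text{and}\quad\tfrac12(a_m+b_m-b_{m-1}).
\end{equation}
So the $b_m$ determine $w$ up to renaming its letters. The conditions for a chain
say precisely that the numbers \eqref{numbers} are nonnegative integers and that
the first is at most $b_{m-1}$. They therefore hold here. Conversely, any chain
defines a correctly bracketed word by \eqref{numbers}. Giving each matched pair its
own letter, we obtain cycles $[w_i]$ with trivial product. They generate a
transitive group, since each nonzero letter lies in a cycle with $0$.
\end{proof}

A chain always satisfies $b_m\leq\min(b_{m-1}+a_m,\ a_{m+1}+b_{m+1})$. The last
lemma shows that twists can achieve equality.

\begin{lem}\label{raise}
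Consider a rooted genus-$0$ Hurwitz factorization without trivial factors. Suppose
that for some $0<m<r$ its chain satisfies
$$b_m<\min(b_{m-1}+a_m,\ a_{m+1}+b_{m+1}).$$
Then three twists produce a rooted factorization in which $b_m$ is raised to this
minimum and the rest of the chain is unchanged.
\end{lem}

\begin{proof}
Passing to $(\sigma_r^{-1},\dots,\sigma_1^{-1})$ reverses the chain and takes twists
to twists. So we may assume
\begin{equation}\label{side}
b_{m-1}+a_m\leq a_{m+1}+b_{m+1}.
\end{equation}
Let $z$ be the word of brackets opened in $w_m$ and closed in $w_{m+1}$, and let
$\bar z$ be its reverse. Then
$$w_m=x_1\cdots x_i\,z,\qquad w_{m+1}=\bar z\,x_{i+1}\cdots x_n,\qquad
\rho:=\sigma_m\sigma_{m+1}=(0\ x_1\ \dots\ x_n),$$
with $x_1,\dots,x_n$ distinct. The word $x_1\cdots x_n$ consists of closing
brackets $x_1,\dots,x_j$ followed by opening brackets. Here $j\geq1$, because
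$b_m<b_{m-1}+a_m$ means that $w_m$ begins with a closing bracket. Among the letters
moved by $\sigma_m$ or $\sigma_{m+1}$, the cycle
$\alpha=\sigma_1\cdots\sigma_{m-1}$ moves exactly $0,x_1,\dots,x_j$. Since
$$a_{m+1}-a_m=n-2i,\qquad b_{m+1}-b_{m-1}=n-2j,$$
the assumption \eqref{side} says that $i+j\leq n$.

First conjugate $\sigma_m,\sigma_{m+1}$ by $\rho^j$, obtaining
$\sigma_m',\sigma_{m+1}'$. The support of $\sigma_m'=\rho^{-j}\sigma_m\rho^j$
consists of $x_j,\dots,x_{i+j}$ and the letters of $z$. It meets the support of
$\alpha$ only in $x_j$. Hence $\alpha\sigma_m'$ is a cycle on the union of the two
supports, of length $b_{m-1}+a_m+1$. No other partial product has changed. Since
$\sigma_m'$ fixes $0$ and $\rho=\sigma_m'\sigma_{m+1}'$ does not, $\sigma_{m+1}'$
moves $0$.

Next twist the first $m-1$ factors by a power of $\alpha$ taking $0$ to $x_j$. Now
the first $m$ factors all move $x_j$. Finally, twist these $m$ factors by a power of
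$\alpha\sigma_m'$ taking $x_j$ to $0$. The result is rooted. The last two twists
replace each partial product by a conjugate, so the chain is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
For the first assertion we may delete the trivial factors, since braids merely move
them past the others, and any pure braid on the remaining strands extends to a pure
braid on all of them. So assume that all $a_i>0$.

By Lemma \ref{root}, each pure braid orbit contains a rooted factorization. Choose
one with $\sum_mb_m$ maximal. By Lemma \ref{raise},
$$b_m=\min(b_{m-1}+a_m,\ a_{m+1}+b_{m+1})\qquad(0<m<r).$$
Suppose that $b_m=b_{m-1}+a_m$. Then $b_{m-1}<a_m+b_m$, so if $m>1$ we also have
$b_{m-1}=b_{m-2}+a_{m-1}$. Continuing, we find $b_m=a_1+\dots+a_m$. In the other
case, symmetrically, $b_m=a_{m+1}+\dots+a_r$. Both sums are upper bounds for $b_m$,
so
$$b_m=\min(a_1+\dots+a_m,\ a_{m+1}+\dots+a_r).$$
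This chain depends only on the type. By Lemma \ref{words}, there is just one orbit
up to relabeling.

Now let $r=3$. If no factor is trivial, then some letter is moved by all three,
because $e_1+e_2+e_3>2d$. If one is trivial, the other two are mutually inverse. In
either case the factorization is rooted after relabeling. Its chain must be
$(0,a_1,a_3,0)$, and Lemma \ref{words} applies.
\end{proof}

It remains only to combine the numerical and group-theoretic results.

\begin{proof}[Proof of Theorem \ref{main}]
We first show that a) and b) are equivalent, over any algebraically closed field of
characteristic $p$. For $r=3$ this is Theorem \ref{three}. Suppose that all $e_i<p$.
By Theorem \ref{small}, we must show that a) holds if and only if
$(a_1,\dots,a_r)$ has a $p$-bounded chain.

Given a transform as in Definition \ref{admiss}, let $b_m+1$ be the length of
$\pi_m$. Then $b_m$ and $a_m$ are the least numbers of transpositions with products
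$\pi_m$ and $\sigma_m'$. So the equation $\pi_m=\pi_{m-1}\sigma_m'$ gives the
triangle inequalities and the parity condition, and $(b_m)$ is a chain. Condition
(ii) says that $b_{m-1}+a_m+b_m\leq2\ell$ for $1<m<r$, and for $m=1,r$ this follows
from $a_m\leq\ell$.

Conversely, Lemma \ref{words} turns a $p$-bounded chain into a factorization
satisfying (i) and (ii). By Theorem \ref{orbit}, a relabeling of it is a pure braid
transform of $(\sigma_1,\dots,\sigma_r)$, so a) holds.

Next assume b). There is then a tame cover $\P^1\to X^{\gen}$ of degree $d$ with a
point of index $e_i$ over each $Q_i$ and no other ramification. If all $e_i<p$, this
is Proposition \ref{split}. If $r=3$, the images of the $P_i$ are distinct because
$e_i+e_j>d$, and an isomorphism takes them to the $Q_i$. The monodromy of this cover
around $(\gamma_1,\dots,\gamma_r)$ is a Hurwitz factorization of type
$(d;e_1,\dots,e_r)$. By Theorem \ref{orbit}, after relabeling the fiber, some pure
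braid takes it to $(\sigma_1,\dots,\sigma_r)$, and the trivial braid suffices if
$r=3$. Applying the same braid to $(\gamma_1,\dots,\gamma_r)$ gives d) and the last
assertion of the theorem.

Clearly d) implies c). Finally, a cover as in c) satisfies b) over the algebraically
closed field of definition of $X^{\gen}$, so c) implies a).
\end{proof}

\begin{rem}
The plan of connecting chains by changing one entry at a time is that of
\cite[\S3]{l-o}, where chains index limit linear series on a totally degenerate
curve. Lemma \ref{root} takes the place of the degeneration there, and Lemma
\ref{raise} takes the place of the four-point classification. The bracket structure
in Lemma \ref{words} is a simple case of the description of minimal transitive
factorizations into transpositions $(0\ x)$; see Irving and Rattan \cite{i-r}. The
same diagrams occur as nets of real rational functions in \cite{egsv}.
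\end{rem}

\section{Two examples}\label{s-ex}

We close by illustrating the criterion and the braid move.

\begin{ex}
Let $r=4$, with all $e_i\leq d$ and $e_i<p$. Since $\sum_ie_i=2d+2$, Proposition
\ref{closed} reduces to $e_i>d+1-p$ for all $i$, as found in
\cite[Ex.\ 4.5]{os}. For $p=5$ and the indices $(4,4,4,4,4,2)$ considered in
\cite[\S7]{os}, we have $d=9$. The first five indices have sum $20>d+2p$, so no map
exists.
\end{ex}

\begin{ex}
The word $12\,|\,23\,|\,34\,|\,41$ gives the rooted factorization
$$(0\,1\,2),\ (0\,2\,3),\ (0\,3\,4),\ (0\,4\,1),$$
with chain $(0,2,2,2,0)$. Apply Lemma \ref{raise} with $m=2$, so that
$\rho=(0\,2\,4)$ and $j=1$. The first twist gives
$$(0\,1\,2),\ (2\,4\,3),\ (0\,2\,3),\ (0\,4\,1).$$
The second twist does nothing, as its block has only one factor. The third
conjugates the first two factors by their product $(0\,1\,4\,3\,2)$, giving
$$(0\,1\,4),\ (0\,3\,2),\ (0\,2\,3),\ (0\,4\,1).$$
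This is the normal form, with word $14\,|\,32\,|\,23\,|\,41$ and chain
$(0,2,4,2,0)$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{bi}
I.~Biswas, \emph{A criterion for the existence of a parabolic stable bundle of
rank two over the projective line}, Internat. J. Math. \textbf{9} (1998), 523--533.

\bibitem{b-o}
I.~Bouw and B.~Osserman, \emph{Some $4$-point Hurwitz numbers in positive
characteristic}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6685--6711.

\bibitem{b-z}
I.~Bouw and L.~Zapponi, \emph{Existence of covers with fixed ramification in
positive characteristic}, arXiv:1206.1262.

\bibitem{egsv}
A.~Eremenko, A.~Gabrielov, M.~Shapiro and A.~Vainshtein, \emph{Rational functions
and real Schubert calculus}, Proc. Amer. Math. Soc. \textbf{134} (2006), 949--957.

\bibitem{sga}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)},
Lecture Notes in Math. 224, Springer-Verlag, 1971.

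\bibitem{i-r}
J.~Irving and A.~Rattan, \emph{Minimal factorizations of permutations into star
transpositions}, Discrete Math. \textbf{309} (2009), 1435--1442.

\bibitem{l-o}
F.~Liu and B.~Osserman, \emph{The irreducibility of certain pure-cycle Hurwitz
spaces}, Amer. J. Math. \textbf{130} (2008), 1687--1708, arXiv:math/0609118.

\bibitem{mo}
P.~Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra \textbf{303} (2006),
373--381.

\bibitem{os-def}
B.~Osserman, \emph{Deformations of covers, Brill--Noether theory, and wild
ramification}, Math. Res. Lett. \textbf{12} (2005), 483--491.

\bibitem{os-rat}
B.~Osserman, \emph{Rational functions with given ramification in characteristic
$p$}, Compos. Math. \textbf{142} (2006), 433--450, arXiv:math/0407445.

\bibitem{os-moch}
B.~Osserman, \emph{Mochizuki's crys-stable bundles: a lexicon and applications},
arXiv:math/0410323.

\bibitem{os}
B.~Osserman, \emph{Linear series and existence of branched covers},
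arXiv:math/0507096.

\bibitem{wa}
Y.~Wakabayashi, \emph{Differential modules and dormant opers of higher level},
arXiv:2201.11266.

\end{thebibliography}
\end{document}
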